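\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\kc}{k^\circ}
\newcommand{\kcc}{k^{\circ\circ}}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gV}{\mathfrak V}
\newcommand{\gW}{\mathfrak W}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\gf}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title{Lifting minimally wild covers by Zariski gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brezner and Temkin proved that a minimally wild morphism of nodal curves, enhanced by a different function and by differential forms, lifts to a morphism of Berkovich curves. Their proof rests on a classification of \'etale covers of degree $p$ between annuli. We give a shorter proof of the full theorem, in mixed and in equal characteristic, that needs no such classification. The morphism is lifted near each closed point by an explicit formula, and the resulting formal schemes are glued in the Zariski topology. The gluing isomorphisms come from a rigidity lemma for liftings of Frobenius, proved by Newton's method.
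\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A finite generically \'etale morphism $f\colon Y\to X$ of Berkovich curves, provided with compatible semistable models, reduces to a morphism $\lambda\colon C\to D$ of nodal curves. One would like to know which morphisms $\lambda$ arise in this way. The tame case was settled by Amini, Baker, Brugall\'e and Rabinoff \cite[Theorem~B]{ABBR}. In the wild case each component of $C$ carries two further invariants: a value of the different function of \cite{CTT}, and a differential form introduced by Brezner and Temkin in \cite{BT}. Together they make up a {\em $p$-enhancement} of $\lambda$. The main result of \cite{BT}, Theorem~6.2.3 there, says that every minimally wild morphism with a $p$-enhancement lifts. Hippold's recent work on wild Hurwitz spaces \cite{Hip} relies on this theorem.

The only earlier proof known to us is the original one. It lifts the generic points of $C$ to extensions of analytic fields, spreads these out to covers of star-shaped curves, and glues along annuli. The last step requires that every \'etale cover of degree $p$ between annuli be Kummer or binomial in suitable coordinates. This is proved in \cite[Section~4]{BT} by metrizing the automorphism group of an annulus and alternating two correction procedures, with separate estimates in the two cases. Our aim is to prove the lifting theorem without this classification.

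\subsection{Methods and main results}

\subsubsection{The lifting theorem}
We prove the theorem of Brezner and Temkin as Theorem~\ref{mainth}. The curves may be non-proper, their components may cross themselves, and the degree of $\lambda$ is arbitrary. We construct a formal model of $f$ by gluing Zariski open pieces. Each node or marked point lies in only one piece, so the gluing takes place over smooth affine curves, where the different is a constant. Two local statements are needed.

\subsubsection{Rigidity}
Consider a lifting $B\to A$ of the Frobenius map of a smooth affine curve, with coordinates $x\in B$ and $y\in A$, such that $dx/dy$ is a constant $c$ times a unit. Lemma~\ref{rigid} says that $c$ and the reduction of this unit determine the lifting. The reason is that the $p$-th power of any element of $A$ lies in $B+cA$. The one error term that obstructs Newton's method in the variable $y$ is a $p$-th power, so it can be absorbed into $x$.

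\subsubsection{Local liftings}
By rigidity, any local lifting with the correct invariants can be used in the gluing, and no normal form is required. Near every wild point, whether it is ordinary, marked or nodal, we take $x=y^p+cy^{p+m}H$, where $H$ is an arbitrary lift of a function read off from the enhancement. See Lemma~\ref{wild}.

\begin{rem}
(i) Two ideas are taken from \cite{BT}. One is to realize exact and mixed forms by equations $x=y^p+cT$, see \cite[\S3.4]{BT}. The other is to change both coordinates, removing $p$-th powers on the target, see \cite[\S4.4]{BT}. What we add is that the second idea is needed only over the smooth locus, where it comes down to a single congruence. We use the definitions of \cite{BT} but none of its results.

(ii) Lifting a curve by gluing affine liftings goes back to Grothendieck \cite[Expos\'e~III]{SGA1}. For Galois covers of degree $p$, degeneration data were realized by Henrio \cite{Hen} and Sa\"idi \cite{Sai1,Sai2}, using formal patching in the style of Harbater along the boundaries of formal fibers. In Henrio's argument, \cite[Corollaire~1.8]{Hen} plays the role of our rigidity lemma. The use of the Cartier operator to change coordinates in a mixed form, as in Lemma~\ref{branch}, also appears in \cite[\S2.3]{Hip}.
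\end{rem}

\subsection{The structure of the paper}
Section~\ref{enhsec} recalls the definitions and describes an enhancement at a wild branch. Rigidity is proved in Section~\ref{rigidsec}, and local liftings are constructed in Section~\ref{localsec}. They are glued in Section~\ref{mainsec}.

\subsubsection{Conventions}
We fix an algebraically closed field $k$, complete for a real valuation, with valuation ring $\kc$, maximal ideal $\kcc$ and residue field $\wt k$ of characteristic $p>0$. Reduction means reduction modulo $\kcc$ and is denoted by a tilde. Formal schemes are {\em admissible}, that is, flat and topologically of finite presentation over $\kc$, and their differentials are continuous. A {\em nice} analytic curve is a compact, connected, separated, quasi-smooth, strictly $k$-analytic curve.

We assume that the valuation is non-trivial. Otherwise the definitions below allow neither nodes nor inseparable components, and $\lambda$ is already the formal model that we seek.

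\section{Enhanced morphisms}\label{enhsec}

\subsection{The reduction datum}

\subsubsection{Log curves}
A {\em nice log curve} is a separated nodal $\wt k$-curve with finitely many {\em marked} smooth points and a {\em modulus} $r(z)\in|k^\times|$, $r(z)<1$, at each node $z$. The remaining closed points are {\em ordinary}. A {\em branch} is a closed point of the normalization. A node whose two branches lie on the same irreducible component is called a {\em self-crossing}.

\subsubsection{Minimally wild morphisms}
A {\em finite morphism} $\lambda\colon C\to D$ of nice log curves is a finite morphism of curves that takes nodes, marked points and ordinary points to points of the same kind, and satisfies the following condition. The two branches of a node $t$ go to the two branches of $\lambda(t)$ with the same ramification index $n_t$, and $r(\lambda(t))=r(t)^{n_t}$. We write $n_t$ for the ramification index at a smooth point as well.

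A closed point $t\in C$ is {\em wild} if $p\mid n_t$, and {\em tame} otherwise. The morphism is {\em minimally wild} if $n_t=p$ at all wild points and no fiber contains two wild points. We assume this from now on.

Let $C_j$ be a component of $C$, and let $F/E$ be the extension of function fields of $C_j\to\lambda(C_j)$. If it is inseparable, then all closed points of $C_j$ are wild. Looking at a general fiber, we see that $E=F^p$ and that $C_j$ is the only inseparable component over $\lambda(C_j)$.

\subsubsection{Enhancements}
A {\em bivariant form} on $C_j$ is an $E$-linear map $\phi\colon\Omega_E\to\Omega_F$. Suppose that $\phi\ne0$, and let $y$ and $x$ be uniformizers at a branch $q$ of $C_j$ and at its image. Write $\phi(dx/x)=g\,dy/y$. The {\em logarithmic order} $m_q=\ord_q(g)$ does not depend on $x$ and $y$.

A {\em $p$-enhancement} $(\phi,\delta)$ of $\lambda$ assigns to each component $C_j$ a non-zero bivariant form $\phi_j$ and a number $\delta_j\in|k^\times|$, subject to four conditions.
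\begin{itemize}
\item[(E1)] If $F/E$ is separable, then $\delta_j=1$ and $\phi_j$ is the pullback of forms.
\item[(E2)] If $F/E$ is inseparable, then $\phi_j(d_E(w^p))=dv+\eps w^{p-1}dw$ for some $v\in F$ and $w\in F\setminus E$. Here either $|p|<\delta_j<1$ and $\eps=0$ (the {\em exact} case), or $\delta_j=|p|$ and $\eps=1$ (the {\em mixed} case).
\item[(E3)] If a node $t$ has branches $q$ on $C_i$ and $q'$ on $C_j$, then $m_{q'}=-m_q$ and $\delta_j=\delta_i\,r(t)^{m_q}$. If $q\in C_j$ is a wild marked point, then $m_q>0$ when $\cha k=p$, while $m_q=0$ and $\delta_j=|p|$ when $\cha k=0$.
\item[(E4)] If $q\in C_j$ is ordinary, then $m_q=1-n_q$. Equivalently, $\phi_j(dx)/dy$ is a unit at $q$.
\end{itemize}
By (E1) and (E4), $\lambda$ is \'etale at the ordinary points of separable components.

\begin{rem}
These are the notions of \cite[Section~5]{BT}, written out explicitly. For comparison with the arXiv text we note the following.

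(i) Log curves are specified there by their characteristic monoids, and are treated as equivalent to metrized curve complexes. This amounts to the marked points and moduli used here. The requirement $\delta_j\in|k^\times|$ is tacit there, and it is necessary for lifting $\delta$.

(ii) Condition (E3) says that $\delta$ extends monomially to the edges of the dual graph, with slopes $s_q=-m_q$ and with value $|n_q|$ at a marked point $q$. The remark following the definition in \cite[\S5.3]{BT} prints the exponent of $r(t)$ with the opposite sign, which would force $\delta>1$ across a wild node of a separable component.

(iii) The fourth condition is printed there as $s_q=0$. Since $s_q=p-1$ at almost all points of an inseparable component, the intended condition is $s_q=n_q-1$, as in \cite[Appendix~A]{BT}. The printed condition allows only separable components, tamely ramified at ordinary points. That case reduces to ours by marking the fibers of the ramified ordinary points.
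\end{rem}

\subsubsection{Enhanced reduction of a cover}\label{redsec}
Let $f\colon Y\to X$ be a finite generically \'etale morphism of nice analytic curves. A {\em triangulation} of $f$ amounts to a finite morphism of semistable formal models, together with finite sets of marked $k$-points having distinct smooth reductions. The marked set of $Y$ must be the preimage of that of $X$ and must contain the ramification points. The {\em log reduction} of $f$ is the induced morphism of reductions, the modulus of a node being that of the open annulus above it.

Let $\eta\in Y$ be the point over the generic point of a component. Choose functions $y$ at $\eta$ and $x$ at $f(\eta)$, of absolute value one, whose reductions are not $p$-th powers. The {\em different} is $\delta_f(\eta)=|dx/dy|_\eta$. The {\em reduced trace form} $\wt\tau_{f,\eta}$ sends $d\wt x$ to the reduction of $c^{-1}(dx/dy)\,dy$, where $c\in k$ and $|c|=\delta_f(\eta)$. See \cite[\S2.4]{CTT} and \cite[\S3.4]{BT}. One takes $c=1$ if $\delta_f(\eta)=1$ and $c=p$ if $\delta_f(\eta)=|p|$. In the other cases the form is defined up to $\wt k^\times$. The log reduction with these invariants is the {\em enhanced reduction} of $f$.

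Finally, $f$ is {\em minimally wild} if each of its fibers has at most one point where $f$ is not residually tame, and $f$ has multiplicity $p$ at that point. Recall that $f$ is residually tame at points of multiplicity prime to $p$, and at points of type 2 where the extension of completed residue fields is unramified.

\subsection{Wild branches}

\subsubsection{Constants}
Fix a $p$-enhancement of $\lambda$. For each component fix $c_j\in\kc$ with $|c_j|=\delta_j$, taking $c_j=1$ in the separable case and $c_j=p$ in the mixed case. Then $p/c_j\in\kc$. Its reduction $\eps$ is $1$ in the mixed case and $0$ otherwise, in agreement with (E2). Also, $\wt c_j$ is $1$ in the separable case and $0$ otherwise.

\begin{lem}\label{branch}
Let $q$ be a branch of $C_j$ at a wild point, let $y$ be a uniformizer at $q$, and put $c=c_j$. There exist a uniformizer $x$ at the image of $q$ and a function $h\in F$ such that
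\begin{equation}\label{brancheq}
x=y^p(1+\wt c\,h),\qquad \phi_j\Big(\frac{dx}{x}\Big)=\eps\,\frac{dy}{y}+\frac{dh}{1+\wt c\,h},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] $m_q$ is prime to $p$ and $\ord_q h=m_q$;
\item[(b)] $m_q=0$, $c=p$ and $h$ vanishes at $q$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\partial=y\,d/dy$. Then $\ord h\le\ord\partial h$, with equality if $\ord h$ is prime to $p$.

In the separable case, choose $x$ so that $h=x/y^p-1$ vanishes at $q$. Then \eqref{brancheq} holds and $\ord\partial h=m_q$. If the leading term of $h$ is $ay^{pi}$, replacing $x$ by $x(1-ax^i)$ increases $\ord h$. Since $\ord h\le m_q$, we reach (a) after finitely many such steps.

In the inseparable case take $x=y^p$. The Cartier operator $\mathcal C$ on $\Omega_F$ is additive, its kernel consists of the exact forms, and it satisfies $\mathcal C(a^p\omega)=a\,\mathcal C(\omega)$ and $\mathcal C(a^{p-1}da)=da$, see \cite{Car}. With $v$ and $w$ as in (E2), write $dy=b\,dw$. Then $d_Ex=b^pd_E(w^p)$, and so
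$$\mathcal C\big(\phi_j(dx/x)\big)=\mathcal C\big((b/y)^p(dv+\eps w^{p-1}dw)\big)=\eps\,dy/y=\mathcal C(\eps\,dy/y).$$
This gives \eqref{brancheq} for some $h$, and $m_q=\ord(\eps+\partial h)$. If $dh=0$, then $\eps=1$ and (b) holds with $h=0$. Otherwise, subtracting finitely many monomials $ay^{pi}$ from $h$ makes $\ord h$ prime to $p$. We are then in case (b) if $\eps=1$ and $\ord h>0$, and in case (a) otherwise.
\end{proof}

\section{Formal liftings and rigidity}\label{rigidsec}

\subsection{Formal liftings}

\subsubsection{Definitions}
A {\em lifting} of a nice log curve is a formal scheme that reduces to it, with a marked $\kc$-point through each marked point. At a node $z$ we require it to be \'etale locally isomorphic to $\Spf\kc\{x_1,x_2\}/(x_1x_2-\pi)$ with $|\pi|=r(z)$.

Let $V\subseteq D$ and $W\subseteq\lambda^{-1}(V)$ be open, with liftings $\gV$ and $\gW$. Let $\gf\colon\gW\to\gV$ be a morphism reducing to $\lambda$, and let $\tau\colon\gf^*\Omega_\gV\to\Omega_\gW$ be the pullback of forms. We call $\gf$ {\em good} if it satisfies two conditions, both local on $\gW$.
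\begin{itemize}
\item[(L1)] Along each $C_j$, away from the nodes, $\tau$ is divisible by $c_j$ and $c_j^{-1}\tau$ reduces to $\phi_j$.
\item[(L2)] On generic fibers, the preimage of the marked set is the marked set, and $\tau$ has no zeros outside it.
\end{itemize}
A {\em lifting over $V$} is a good morphism with $W=\lambda^{-1}(V)$. An {\em isomorphism} of liftings is a compatible pair of isomorphisms of sources and of targets, both reducing to the identity. We will use isomorphisms only away from marked points.

\subsubsection{Standard facts}
We need the following general facts about formal schemes.
\begin{itemize}
\item[(F1)] An \'etale scheme of finite type over the reduction $\wt\gS$ of $\gS$ is the reduction of an \'etale formal $\gS$-scheme $\gV$. For any formal $\gS$-scheme $\gW$, each $\wt\gS$-morphism $\wt\gW\to\wt\gV$ lifts uniquely to an $\gS$-morphism. See \cite[Lemma~2.1]{Ber94} or \cite[18.1.2]{EGA}.
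\item[(F2)] A morphism is affine, finite, finite locally free, or \'etale if its reduction is so. Flatness here comes from the fiberwise criterion \cite[11.3.10]{EGA}.
\item[(F3)] If a finite group $G$ acts on $\gX'$ and makes its reduction a $G$-torsor over a scheme $S$, then $\gX'$ is a $G$-torsor over a formal scheme with reduction $S$. This is \cite[V, Th\'eor\`eme~4.1]{SGA3}, applied modulo the powers of an ideal of definition.
\item[(F4)] The generic fiber of a lifting of a connected nice log curve is a nice analytic curve. Over the generic point of a component lies a single point, of type 2, whose residue field is the function field of the component. Over a smooth closed point lies an open disc, and over a node $z$ lies an open annulus of modulus $r(z)$. See \cite[Proposition~2.4.4]{Ber90}, \cite[Propositions~2.2 and 2.3]{BL} and \cite[Section~4]{Ber99}.
\end{itemize}

\subsection{Rigidity}

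\subsubsection{Liftings of Frobenius}
Let $\wt A$ be the ring of a smooth connected affine $\wt k$-curve that is \'etale over $\wt k[\wt y]$. Put $\wt B=\wt A^p$ and $\wt x=\wt y^p$. Then $\wt B$ is \'etale over $\wt k[\wt x]$, and $1,\wt y,\dots,\wt y^{p-1}$ is a basis of $\wt A$ over $\wt B$.

Let $B\to A$ be a homomorphism of admissible $\kc$-algebras reducing to $\wt B\subset\wt A$. By {\em coordinates} we mean any lifts $x\in B$ of $\wt x$ and $y\in A$ of $\wt y$. By (F2), $B$ is \'etale over $\kc\{x\}$ and $A$ is \'etale over $\kc\{y\}$. By (F2) and Nakayama's lemma, $1,y,\dots,y^{p-1}$ is a basis of $A$ over $B$. In particular, we may view $B$ as a subring of $A$.

\begin{lem}\label{rigid}
Let $c\in k^\times$ satisfy $|p|\le|c|<1$. Let $B_0\subset A_0$ and $B\subset A$ be two liftings of $\wt B\subset\wt A$ as above. Assume that $c^{-1}dx/dy$ is a unit for each of them, and that the two units have the same reduction. Then there is an isomorphism $A_0\to A$ that reduces to the identity and takes $B_0$ onto $B$.
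\end{lem}

By the chain rule, the hypothesis does not depend on the choice of coordinates.

\begin{proof}
Step 1. {\it $p$-th powers.} We claim that
\begin{equation}\label{power}
a^p\in B+cA\quad\text{for all }a\in A.
\end{equation}
Write $a^p=\sum_{i=0}^{p-1}b_iy^i$ with $b_i\in B$, and apply $d/dy$. Both $p$ and $db_i/dy=(db_i/dx)(dx/dy)$ are divisible by $c$, so $\sum_i ib_iy^{i-1}\in cA$. Hence $b_i\in cB$ for $0<i<p$, which proves the claim. The same argument applies to $B_0\subset A_0$.

Step 2. {\it An equation.} By Step 1, the first lifting has coordinates with $x_0=y_0^p+cT$, where $T\in A_0$. For each coordinate $y\in A$, (F1) gives a unique isomorphism $A_0\to A$ that reduces to the identity and sends $y_0$ to $y$. Denote it by $S\mapsto S(y)$, and write $S'=dS/dy_0$. For $\varpi\in\kcc$ and $a\in A$ we have Taylor's formula
\begin{equation}\label{taylor}
S(y+\varpi a)\equiv S(y)+\varpi aS'(y)\pmod{\varpi^2A}.
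\end{equation}
Indeed, both sides define $\kc$-homomorphisms $A_0\to A/\varpi^2A$ that agree on $y_0$ and have the same reduction, and $A_0$ is \'etale over $\kc\{y_0\}$.

Let $P(y)=y^p+cT(y)$ be the image of $x_0$, and put $P'(y)=py^{p-1}+cT'(y)$. By hypothesis, $c^{-1}P'(y)$ is a unit with the same reduction as $c^{-1}dx/dy$. It suffices to find coordinates $x\in B$ and $y\in A$ with $x=P(y)$. Indeed, the isomorphisms $B_0\to B$ and $A_0\to A$ given by $x_0\mapsto x$ and $y_0\mapsto y$ are then compatible, by the uniqueness in (F1).

Step 3. {\it A first approximation.} Choose any $y$. By \eqref{power} there is a coordinate $x$ with $x-P(y)=ce$ for some $e\in A$. The derivative $de/dy=c^{-1}dx/dy-c^{-1}P'(y)$ reduces to zero, so $\wt e\in\wt B$. Subtract from $x$ the product of $c$ and a lift of $\wt e$ to $B$. Now $x-P(y)\in c\varpi A$ for some $\varpi\in\kcc$.

Step 4. {\it Newton's method.} Since $c^{-1}P'(y)$ is a unit, we can write $x-P(y)=\varpi aP'(y)$ with $a\in A$. By \eqref{power}, choose $b\in B$ with $b\equiv a^p\pmod{cA}$. As $c$ divides $p$, the binomial theorem and \eqref{taylor} give
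$$P(y+\varpi a)\equiv P(y)+\varpi aP'(y)+\varpi^pa^p\equiv x+\varpi^pb\pmod{c\varpi^2A}.$$
So the coordinates $x+\varpi^pb$ and $y+\varpi a$ solve the equation modulo $c\varpi^2$. Repeat this step with $\varpi^2,\varpi^4,\dots$ in place of $\varpi$. The coordinates converge in $B$ and in $A$, and the limits satisfy $x=P(y)$ because $P$ is continuous by \eqref{taylor}.
\end{proof}

\begin{cor}\label{unique}
Let $V\subseteq D$ be an affine open subset that is \'etale over $\mathbf A^1$ and contains no nodes or marked points. Then any two liftings over $V$ are isomorphic.
\end{cor}
\begin{proof}
We may assume that $V$ is connected. Then $\lambda^{-1}(V)$ is the disjoint union of an \'etale cover of $V$ and at most one Frobenius cover. If the latter is present, Lemma~\ref{rigid} applies to it by (L1) and (E4), and identifies its two liftings together with their targets. If it is absent, we identify the targets by (F1), as both are \'etale over $\Spf\kc\{x\}$. In either case the identification of the targets extends to the \'etale parts, by (F2) and (F1).
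\end{proof}

\section{Local liftings}\label{localsec}

In this section $z\in D$ is a closed point that is not a self-crossing. Then no point $t\in\lambda^{-1}(z)$ is a self-crossing either. Functions on $C$ and $D$ now carry tildes.

\subsection{Charts}

\subsubsection{Charts of curves}
Choose a uniformizer on each branch at $t$. If $t$ is smooth, the uniformizer $\wt y$ defines an \'etale map from a neighborhood of $t$ to $\mathbf A^1$. If $t$ is a node, extend each of the uniformizers $\wt y_1,\wt y_2$ by zero to the other branch. This defines an \'etale map to the curve $\wt y_1\wt y_2=0$. By (F1), a small affine neighborhood of $t$ has a lifting $\Spf A$ with $A$ \'etale over
$$\kc\{y\}\qquad\text{or}\qquad\kc\{y_1,y_2\}/(y_1y_2-\pi_t),$$
respectively. Here $\pi_t$ is any element of $k$ with $|\pi_t|=r(t)$. If $t$ is marked, we mark the point $y=0$. We call $\Spf A$ a {\em chart} at $t$. Charts at $z$ are defined in the same way, with coordinates $x$ or $x_1,x_2$.

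We shrink charts without comment. Thus a chart at $t$ meets only components through $t$, and its other closed points are ordinary and lie neither over the origin nor over $z$. Any given function regular at $t$ lifts to $A$, and any given element of $A$ whose reduction is non-zero at $t$ is a unit.

At a node we write $y=y_1$ and $x=x_1$. In all cases $dy$ generates the differentials on the generic fiber, and at a node $y$ is invertible there. The derivation $\partial=y\,d/dy$ preserves $A$, with $\partial y_2=-y_2$ at a node. For every $H\in A$, the reduction of $\partial H$ vanishes at $t$.

\subsubsection{Morphisms of charts}
By (F1), to lift $\lambda$ to a morphism from a chart at $t$ to a chart at $z$, it suffices to give a lift $x\in A$ of $\wt x$. At a node, one must instead give lifts $x_1,x_2\in A$ of $\wt x_1,\wt x_2$ with $x_1x_2=\pi_z$.

\subsection{Construction of good morphisms}

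\begin{lem}\label{tame}
If $t$ is tame, then every chart at $z$ receives a good morphism from some chart at $t$.
\end{lem}
\begin{proof}
Put $n=n_t$. On each branch at $t$, scale the uniformizer so that the corresponding ratio $\wt x/\wt y^n$ equals $1$ at $t$. If $t$ is smooth, lift this ratio to a unit $u$ and put $x=y^nu$. If $t$ is a node, choose $\pi_t$ with $\pi_t^n=\pi_z$. Let $u$ lift the function equal to $\wt x_1/\wt y_1^n$ on the first branch and to $\wt y_2^n/\wt x_2$ on the second, and put $x_1=y_1^nu$ and $x_2=y_2^nu^{-1}$.

Condition (L1) is automatic, because the components through $t$ are separable. We have $dx=y^{n-1}(nu+\partial u)\,dy$, where $nu+\partial u$ is a unit and $n=1$ if $t$ is ordinary. This gives (L2).
\end{proof}

\begin{lem}\label{wild}
If $t$ is wild, then there is a good morphism from some chart at $t$ to some chart at $z$.
\end{lem}
\begin{proof}
On each branch at $t$ take $\wt y$, $\wt x$ and $\wt h$ as in Lemma~\ref{branch}. Let $m$ be the logarithmic order of the branch and $c$ the constant of its component. The function $\wt a=\wt h/\wt y^m$ is regular at $t$, and it vanishes there exactly when $m=0$. At a node we index these data by $1$ and $2$ so that $m_1\ge0$, and an omitted index means $1$. By (E3) and (E4), $m=1-p$ if $t$ is ordinary and $m\ge0$ otherwise.

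Step 1. {\it The morphism.} We put
\begin{equation}\label{formula}
x=y^p+cy^{p+m}H,
\end{equation}
where $H\in A$ reduces to $\wt a$ on the (first) branch. At a smooth point any such $H$ will do. If $m\ge0$, then $x=y^pu$ with $u=1+cy^mH$, and $u$ is a unit because $m>0$ or $c=p$.

At a node we must still choose $\pi_t$ and the reduction of $H$ on the second branch. By (E3), $\gamma=c_1\pi_t^m/c_2$ is a unit of $\kc$. Choose $\pi_t$ so that
\begin{equation}\label{match}
\wt\gamma\,\wt a_1(t)=-\wt a_2(t).
\end{equation}
If $m=0$, both sides vanish. If $m>0$, both sides are non-zero, and \eqref{match} is achieved by multiplying $\pi_t$ by a unit, since $\wt k$ is algebraically closed. Now $\wt a_1$ and $-\wt a_2/\wt\gamma$ agree at $t$, so they define a regular function near $t$. Let $H$ lift it, and put
$$\pi_z=\pi_t^p,\qquad x_1=y_1^pu,\qquad x_2=y_2^pu^{-1}.$$

Step 2. {\it The reduction.} On the (first) branch with $t$ removed, $x=y^p(1+ch)$, where $h=y^mH$ lifts $\wt h$. On the second branch of a node, with $t$ removed, $u$ reduces to $1$ and
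$$u^{-1}=1+c_2h_2,\qquad h_2=-\gamma\,y_2^{-m}H/u.$$
Thus $h_2$ reduces to $\wt y_2^{-m}\wt a_2=\wt h_2$. On every punctured branch we therefore have, with the data of that branch,
$$x=y^p(1+ch),\qquad \frac1c\,\frac{dx}{x}=\frac pc\,\frac{dy}{y}+\frac{dh}{1+ch}.$$
These identities reduce to \eqref{brancheq}. Hence our formulas define a morphism that lifts $\lambda$ and satisfies (L1) away from $t$.

Step 3. {\it The ramification.} Differentiating \eqref{formula} gives
\begin{equation}\label{deriv}
dx=cy^{p+m-1}G\,dy,\qquad G=\frac pc\,y^{-m}+(p+m)H+\partial H.
\end{equation}
We claim that $G$ is a unit of $A$. If $m=0$, then $c=p$ and $\wt G(t)=1$. If $m\ne0$, the first term of $G$ lies in $A$ and its reduction vanishes at $t$. Indeed, at an ordinary point $m<0$, at a marked point $p=0$ in $k$ by (E3), and at a node the term equals $\gamma^{-1}(p/c_2)y_2^m$. So $\wt G(t)=m\,\wt a(t)$, which is non-zero by Lemma~\ref{branch}(a). This proves the claim.

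If $t$ is smooth, \eqref{deriv} shows that $\tau$ is divisible by $c$ on the whole chart, which completes (L1). On the generic fiber, $\tau$ can vanish only where $y=0$, and only if $p+m>1$. This happens only at a marked point. In that case $x=y^pu$, so $y=0$ is the preimage of $x=0$. Thus (L2) holds.
\end{proof}

\begin{cor}\label{exist}
There is a lifting over some neighborhood of $z$.
\end{cor}
\begin{proof}
If $\lambda^{-1}(z)$ contains a wild point, let $\gV$ be the chart at $z$ given by Lemma~\ref{wild}. Otherwise take any chart. All remaining points of the fiber are tame, so with Lemma~\ref{tame} we obtain a good morphism $\gW_t\to\gV$ for every $t\in\lambda^{-1}(z)$. Let $W_t\subseteq C$ be the reduction of $\gW_t$.

If $t\ne t'$, one of the two points is tame, so $\lambda$ is \'etale on $W_t\cap W_{t'}$. By (F2) and (F1), the two liftings of this intersection are uniquely isomorphic over $\gV$. Uniqueness gives the cocycle condition, so the $\gW_t$ glue. The set $\lambda(C\setminus\bigcup_tW_t)$ is closed and does not contain $z$. Removing it from $\gV$ yields the required lifting.
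\end{proof}

\section{The lifting theorem}\label{mainsec}

\subsection{Extension across a point}

\begin{lem}\label{extend}
Let $U\subset D$ be open, and let $z\notin U$ be a closed point that is not a self-crossing. Any lifting over $U$ extends to a lifting over $U\cup V$, for every sufficiently small neighborhood $V$ of $z$.
\end{lem}
\begin{proof}
By Corollary~\ref{exist} there is a lifting over $V$. Since $V$ is small, $V\setminus\{z\}$ is affine, is \'etale over $\mathbf A^1$, and contains no nodes or marked points. The same holds for its open subset $U\cap V$. By Corollary~\ref{unique} the two liftings are isomorphic over $U\cap V$, and we glue them along any isomorphism.
\end{proof}

\subsection{The main theorem}

\begin{theor}[Brezner--Temkin]\label{mainth}
Let $\lambda\colon C\to D$ be a minimally wild morphism of connected nice log curves, and let $(\phi,\delta)$ be a $p$-enhancement of $\lambda$. Then $(\lambda,\phi,\delta)$ is the enhanced reduction of a finite, generically \'etale, minimally wild morphism $f\colon Y\to X$ of nice $k$-analytic curves.
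\end{theor}
\begin{proof}
Step 1. {\it Away from self-crossings.} Let $N$ be the finite set of self-crossings of $D$, and put $U=D\setminus N$. Start with the empty lifting and apply Lemma~\ref{extend} repeatedly to points of $U$. Since $U$ is noetherian, finitely many steps produce a lifting over $U$.

Step 2. {\it Self-crossings.} We pass to a double cover. Take two copies of the normalization of $D$ at $N$. For each $z\in N$, glue the first branch of $z$ in each copy to the second branch of $z$ in the other copy. The resulting curve $D'$ has no self-crossings, and the involution $\iota$ exchanging the copies makes it a $\mathbf Z/2\mathbf Z$-torsor over $D$. The preimage of $U$ is $U'=U\sqcup U$. Pull back $\lambda$ to $D'$, together with the marked points, the moduli, the enhancement and the constants $c_j$. The result is again minimally wild and satisfies (E1)--(E4).

Two copies of the lifting from Step 1 form an $\iota$-equivariant lifting over $U'$. For each $z\in N$ choose a preimage $z'$ and extend this lifting to $U'\cup\{z'\}$ by Lemma~\ref{extend}. Transport the extension by $\iota$ to $U'\cup\{\iota z'\}$. These open sets cover $D'$ together with $U'$, and any two of them meet exactly in $U'$. So we obtain an equivariant lifting over $D'$. By (F3) we can divide its source and target by $\iota$. The conditions defining a lifting can be checked on an \'etale cover, so the quotient $\gf\colon\gY\to\gX$ is a lifting over $D$.

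Step 3. {\it The generic fiber.} Let $f\colon Y\to X$ be the generic fiber of $\gf$. By (F2) and (F4), it is a finite morphism of nice curves, and the annuli over the nodes have the prescribed moduli. By (L2), $f$ is \'etale outside the marked points, and $\gf$ with its marked points is a triangulation of $f$. Its log reduction is $\lambda$. At the point $\eta$ over the generic point of $C_j$, condition (L1) says that $\delta_f(\eta)=|c_j|=\delta_j$ and $\wt\tau_{f,\eta}=\phi_j$, see \S\ref{redsec}.

Step 4. {\it Minimal wildness.} At $\eta$, the extension of completed residue fields is unramified if $C_j$ is separable, and has degree $p$ otherwise. The latter occurs at most once in a fiber. Any other point of $X$ lies in the disc or annulus $X_z$ over a closed point $z\in D$. The preimage of $X_z$ is the disjoint union of the discs or annuli $Y_t$ with $\lambda(t)=z$, and $Y_t\to X_z$ has degree $n_t$.

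If $t$ is tame, then $x=y^{n_t}u$ with $|u-1|<1$ on $Y_t$. Thus $u$ has an $n_t$-th root there, and $Y_t\to X_z$ is a Kummer cover, all of whose multiplicities are prime to $p$. At most one $t$ is wild. For this $t$ the multiplicities in each fiber of $Y_t\to X_z$ add up to $p$, so either all are less than $p$, or the fiber is a single point of multiplicity $p$. Hence $f$ is minimally wild.
\end{proof}

\begin{thebibliography}{ABBR}

\bibitem[ABBR]{ABBR}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. \textbf{2} (2015); arXiv:1303.4812.

\bibitem[Ber90]{Ber90}
V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber94]{Ber94}
V.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. \textbf{115} (1994), 539--571.

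\bibitem[Ber99]{Ber99}
V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BL]{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. \textbf{270} (1985), 349--379.

\bibitem[BT]{BT}
U.~Brezner and M.~Temkin, \emph{Lifting problem for minimally wild covers of Berkovich curves}, J. Algebraic Geom. \textbf{29} (2020), 123--166; arXiv:1709.10416.

\bibitem[Car]{Car}
P.~Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[CTT]{CTT}
A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. \textbf{303} (2016), 800--858.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

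\bibitem[Hen]{Hen}
Y.~Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels}, arXiv:math/0011098.

\bibitem[Hip]{Hip}
M.~Hippold, \emph{Logarithmic Hurwitz spaces in mixed and positive characteristic with wild ramification}, arXiv:2602.16434.

\bibitem[Sa01]{Sai1}
M.~Sa\"idi, \emph{Galois covers of degree $p$: semi-stable reduction and Galois action}, arXiv:math/0106249.

\bibitem[Sa04]{Sai2}
M.~Sa\"idi, \emph{Cyclic $p$-groups and semi-stable reduction of curves in equal characteristic $p>0$}, arXiv:math/0405529.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\end{thebibliography}

\end{document}
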